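\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ztwo}{\mathbb Z/2\mathbb Z}
\DeclareMathOperator{\inv}{inv}

\title{Hecke's Theorem for $3$-Manifolds by Counting Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sawin and Shusterman proved that the branch divisor of a branched cover of closed $3$-manifolds vanishes in homology modulo $2$.
We deduce this by a double count from the fact that two closed curves on a sphere cross an even number of times.
\end{abstract}

\maketitle

\section{Introduction}

For an extension $E/F$ of number fields, a theorem of Hecke provides a square root of the different in the class group of $E$, see \cite{Arm}.
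Arithmetic topology, for which see \cite{Mori}, compares such an extension to a branched cover of $3$-manifolds, the class group to the first homology group, and the different to the branch divisor.

The topological counterpart of Hecke's theorem is due to Sawin and Shusterman \cite{SS}.
They construct a central extension of the hyperoctahedral group, compute commutators in it, and evaluate its cohomology class on the boundary of a neighborhood of the branch link.
For smooth branched covers there is a second proof, by Carmeli, Shusterman, and Zehavi, see \cite[Section 5.2.4]{CSZ}.
It obtains the theorem from the vanishing of the second Stiefel--Whitney class of the relative tangent bundle, which is a consequence of Wu's formula.

Here we give an elementary proof. It needs no group extensions, characteristic classes, Steenrod squares, or Poincar\'e duality.
Once the cover is triangulated, the only tools are the sign of a permutation and the Jordan curve theorem for triangles and quadrilaterals drawn on the boundary of a tetrahedron.

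From \cite{SS} we retain the idea of pairing the branch divisor with a class in $H^1$ and studying the monodromy around the branch link; see also Remark~\ref{CupRem}.
The curves we draw are the boundaries of the normal discs of Kneser and Haken, and these discs form a singular normal surface in the sense of \cite[Section 2.2]{BCM}.
Our count is modeled on a classical observation about Whitney's cross caps: a generic map from a closed surface to a $3$-manifold has an even number of them, because they are the ends of its double curves, see \cite{Whi} and \cite{NS}.
None of these results is used in the proof.

Let $\pi \colon \widetilde M \to M$ be a cover of closed $3$-manifolds, orientable or not, branched over a (tame) link $L \subset M$.
Thus $\pi$ is a finite covering map over $M \setminus L$, and near any point of a component $\widetilde K$ of the link $\pi^{-1}(L)$ it is topologically equivalent to the map $(z,t) \mapsto (z^{e_{\widetilde K}},t)$ of $\mathbb C \times \mathbb R$.
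The positive integer $e_{\widetilde K}$ is the ramification index of $\widetilde K$, and the branch divisor is
\[
\mathcal D_\pi = \sum_{\widetilde K} (e_{\widetilde K}-1)[\widetilde K].
\]

\begin{thm}[Sawin--Shusterman] \label{MainRes}
For every cover $\pi \colon \widetilde M \to M$ of closed $3$-manifolds branched over a link, we have $\mathcal D_\pi = 0$ in $H_1(\widetilde M, \Ztwo)$.
\end{thm}

\section{Chords on the faces of a tetrahedron} \label{ChordSec}

From now on, all displayed equalities are in $\Ztwo$.
A \emph{cocycle} on a simplicial complex is a function from its edges to $\Ztwo$ that takes the value $1$ on exactly zero or two edges of each triangle.

For $g \in S_n$ and $A \subseteq \{1, \dots, n\}$, let $\inv(g,A)$ be the number of pairs $i<j$ in $A$ with $g(i) > g(j)$.
Its parity is that of the permutation obtained from $g \colon A \to g(A)$ by listing both sets in increasing order. Hence
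\begin{equation} \label{Additive}
\inv(hg, A) = \inv(h, g(A)) + \inv(g,A), \quad g,h \in S_n,
\end{equation}
and if $A$ is a union of cycles of $g$, of lengths $e_1, \dots, e_r$, then
\begin{equation} \label{Cycles}
\inv(g,A) = (e_1 - 1) + \dots + (e_r - 1).
\end{equation}

Let $\Delta$ be a triangle. In the interior of each edge $x$, mark distinct points $p_1(x), \dots, p_n(x)$, lying in this order along $x$.
Given a sequence $a = (a_1, \dots, a_n)$ of cocycles on $\Delta$, we draw one \emph{chord} for each nonzero $a_i$: the straight segment from $p_i(x)$ to $p_i(y)$, where $x$ and $y$ are the two edges on which $a_i$ equals $1$.
Let $c_\Delta(a)$ be the number of unordered pairs of chords that cross, and let $a[x] = \{i : a_i(x) = 1\}$ be the set of indices of the chords ending on $x$.

\begin{prop} \label{TriangleProp}
Let $a$ and $b$ be sequences of $n$ cocycles on $\Delta$, and let $g \in S_n$ satisfy $b_{g(i)} = a_i$ for all $i$. Then
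\[
c_\Delta(a) + c_\Delta(b) = \sum_{x \subset \Delta} \inv(g, a[x]),
\]
where $x$ runs over the edges of $\Delta$.
\end{prop}

\begin{proof}
Two chords cross if and only if their endpoints alternate around $\partial \Delta$.
So the number of crossing pairs depends only on the order of the endpoints on each edge.
Exchanging two neighboring endpoints on an edge changes whether their two chords cross, and affects no other pair.

The chords of $a_i$ and of $b_{g(i)}$ join the same two edges; label both by $i$.
Along an edge $x$, the labels $i \in a[x]$ are sorted by $i$ in the drawing of $a$, and by $g(i)$ in the drawing of $b$.
We pass from the first order to the second by $\inv(g,a[x])$ exchanges of neighbors, and doing so on all three edges gives the formula.
\end{proof}

\begin{prop} \label{TetrahedronProp}
Let $T$ be a tetrahedron with points marked on its edges as above, and let $a$ be a sequence of $n$ cocycles on $T$. Then
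\[
\sum_{\Delta \subset T} c_\Delta(a) = 0,
\]
where $\Delta$ runs over the four faces of $T$.
\end{prop}

\begin{proof}
A nonzero cocycle $a_i$ on $T$ is a coboundary, so it equals $1$ exactly on the edges joining the two parts of a partition of the four vertices.
Its chords therefore form a simple closed curve, with three or four sides, on the sphere $\partial T$.
Curves with different indices share no point of an edge, so they meet only where two of their chords cross, and do so transversally.
By the Jordan curve theorem, each pair of curves contributes an even number of crossings.
\end{proof}

\section{Proof of Theorem \ref{MainRes}}

We may assume that $M$ is connected, and we write $n$ for the degree of $\pi$.
A closed $3$-manifold has a triangulation containing any given tame link as a subcomplex, see \cite{Bing} and \cite{Moise}.
Take one for $L \subset M$. After a barycentric subdivision, the lifts of its simplices triangulate $\widetilde M$, see \cite{Fox}.
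The letters $x$, $\Delta$, and $T$ will stand for edges, triangles, and tetrahedra of $M$.
Every $\Delta$ and every $T$ has $n$ lifts, since its interior misses $L$.

For an edge $\widetilde x$ of $\widetilde M$, put $e_{\widetilde x} = e_{\widetilde K}$ if $\widetilde x$ lies in a component $\widetilde K$ of $\pi^{-1}(L)$, and $e_{\widetilde x} = 1$ otherwise.
Over the field $\Ztwo$, the space $H^1$ is the linear dual of $H_1$. So we fix a cocycle $\alpha$ on $\widetilde M$, and have to prove the vanishing of
\[
\langle \mathcal D_\pi, \alpha \rangle = \sum_{\widetilde x} (e_{\widetilde x} - 1) \alpha(\widetilde x).
\]

Mark $n$ points on every edge of $M$ as in Section~\ref{ChordSec}, once and for all.
Number the lifts of every $T$ arbitrarily as $T_1, \dots, T_n$.
Identifying $T_i$ with $T$ by $\pi$ turns the restriction of $\alpha$ to $T_i$ into a cocycle $a^T_i$ on $T$, and we put $a^T = (a^T_1, \dots, a^T_n)$.

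Each triangle $\Delta$ is a face of exactly two tetrahedra $T$ and $T'$.
Let $g \in S_n$ be the \emph{gluing permutation} from $T$ to $T'$, for which $T_i$ and $T'_{g(i)}$ contain the same lift of $\Delta$.
Then $a^T_i$ and $a^{T'}_{g(i)}$ agree on $\Delta$. In particular, $g$ carries $a^T[x]$ onto $a^{T'}[x]$ for every edge $x$ of $\Delta$.
Put
\[
s(\Delta, x) = \inv(g, a^T[x]).
\]
This is unchanged if $T$ and $T'$ trade places, because a bijection and its inverse have the same number of inversions.
Proposition~\ref{TriangleProp} gives
\begin{equation} \label{AcrossTriangle}
\sum_{x \subset \Delta} s(\Delta, x) = c_\Delta(a^T) + c_\Delta(a^{T'}).
\end{equation}

Next fix an edge $x$. Start in a tetrahedron $T$ containing $x$ and walk once around $x$, passing once through each triangle that contains it.
The composite $m$ of the gluing permutations met on the way is the monodromy of $\pi$ around $x$, and \eqref{Additive} shows that $\sum_{\Delta \supset x} s(\Delta,x)$ has the parity of $\inv(m, a^T[x])$.
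The ring of tetrahedra around a lift $\widetilde x$ of $x$ winds $e_{\widetilde x}$ times over the ring around $x$.
Hence the indices $i$ with $\widetilde x \subset T_i$ form a single cycle of $m$, of length $e_{\widetilde x}$.
The set $a^T[x]$ is the disjoint union of these cycles over the lifts with $\alpha(\widetilde x) = 1$, so \eqref{Cycles} gives
\begin{equation} \label{AroundEdge}
\sum_{\Delta \supset x} s(\Delta, x) = \sum_{\pi(\widetilde x) = x} (e_{\widetilde x} - 1) \alpha(\widetilde x).
\end{equation}

Finally, sum \eqref{AroundEdge} over all edges and \eqref{AcrossTriangle} over all triangles. We obtain
\[
\langle \mathcal D_\pi, \alpha \rangle
= \sum_{x} \sum_{\Delta \supset x} s(\Delta,x)
= \sum_{\Delta} \sum_{x \subset \Delta} s(\Delta,x)
= \sum_{T} \sum_{\Delta \subset T} c_\Delta(a^T) = 0,
\]
the last equality being Proposition~\ref{TetrahedronProp}. \qed

\begin{rem} \label{CupRem}
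To compare with \cite{SS}, order the vertices of $M$, and for a triangle $\Delta$ with vertices $u<v<w$ replace $c_\Delta(a)$ by $\sum_{i<j} a_i(uv) a_j(vw)$.
Proposition~\ref{TriangleProp} remains true because
\[
a_i(uv)a_j(vw) + a_j(uv)a_i(vw) = \sum_{x \subset \Delta} a_i(x) a_j(x),
\]
and Proposition~\ref{TetrahedronProp} remains true because a cup product of $1$-cocycles is a $2$-cocycle.
The same bilinear expression appears in the group law from which Sawin and Shusterman build their central extension, so the crossing number plays the part of their cohomology class.
\end{rem}

\end{document}
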